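# Multi-site breathers with arbitrary phases in Klein–Gordon lattices: classification, stability, and thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an existence and stability criterion for multi-site breathers with holes in weakly coupled Klein–Gordon lattices. The phases of the excited oscillators are arbitrary, the potential need not be even, and the lattice is any connected graph of bounded degree. Under an explicit non-degeneracy condition, the criterion gives the number of unstable Floquet multipliers and the leading term of every small characteristic exponent. It contains the Pelinovsky–Sakovich criterion for in-phase and anti-phase breathers in a chain. It also shows that, when holes are present, the nearest-neighbor chain has stable breathers that are neither in-phase nor anti-phase. For the soft quartic and Morse potentials, we prove that each gap length greater than one has a unique threshold period, below the first resonance of a higher harmonic, at which phase shifts appear. We count all breathers, and all stable ones, on both sides of these thresholds.

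## 1. Introduction

Networks of anharmonic oscillators support breathers, that is, solutions which are periodic in time and localized in space. We study them in the Klein–Gordon lattice

$$
\ddot u_n+V'(u_n)=\epsilon\sum_{l\sim n}(u_l-u_n),\qquad n\in\Gamma. \tag{1}
$$

Here $\Gamma$ is a connected graph of bounded degree, such as $\mathbb Z^d$, the sum is over the neighbors of $n$, and $\epsilon>0$ is small. The potential $V\in C^\infty(\mathbb R)$ satisfies $V(0)=V'(0)=0$ and $V''(0)=1$.

MacKay and Aubry [12] constructed breathers by continuation from the anti-continuum limit $\epsilon=0$. In this limit, finitely many sites oscillate with a common period $T$. The sites at rest between them are called holes. We call the phases of the excited sites *standard* if all their differences are $0$ or $T/2$ (in-phase or anti-phase). Otherwise we speak of a *phase-shift* breather.

Adjacent excited sites interact at first order in $\epsilon$. Their stability in the chain $\Gamma=\mathbb Z$ was determined by Archilla *et al.* [2] and by Koukouloyannis and Kevrekidis [9], using respectively Aubry's band theory [3] and the effective Hamiltonian of Ahn, MacKay and Sepulchre [1]. Pelinovsky and Sakovich [16] allowed holes and obtained the following result. *For an even potential and standard phases in the chain, the number of unstable multipliers is determined by the phases, the slope of the period–energy curve, and the signs of coefficients $K_N$ attached to the distances $N$ between consecutive excited sites.* For unequal distances, their argument is given in outline.

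Koukouloyannis [8] then proved the following. *The nearest-neighbor chain has no phase-shift breathers with adjacent excited sites.* He left the case of holes for future work. Parker *et al.* [15] treated well-separated breathers at fixed coupling in a Fourier truncation of the chain. Citing [8], they considered standard phases only. Phase shifts are known in triangular lattices [11], in chains with interactions beyond nearest neighbors [10], and when every site is excited [4]. Degenerate configurations have been studied by Lyapunov–Schmidt reduction [17] and by an order-by-order normal form algorithm [18], which was applied to discrete nonlinear Schrödinger lattices in [6].

Our aim is to remove three restrictions of [16]: on the phases, on the potential, and on the lattice. We show that two excited sites at distance $N$ interact through one explicit function $F_N$ of their phase difference, multiplied by $\epsilon^N$ and by the number of shortest paths between them. Theorems 1 and 2 combine these interactions, which have different orders, into a closed criterion for existence and stability.

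The criterion answers the question left open in [8]. *If $T<2\pi$, the chain has no phase-shift breathers, whatever the potential and the holes. If $T>2\pi$, phase-shift breathers with holes can exist and be spectrally stable.*

For two classical potentials we obtain exact counts. *For the soft quartic potential, each distance $N\ge2$ has a unique threshold $T_N\in(2\pi,6\pi)$. If $p$ of the gaps between $M$ excited sites are above threshold and the others are below, there are exactly $2^{M-1}3^p$ breathers, and exactly $3^p$ of them are stable.* Only one of these stable breathers is covered by [16]. *For the Morse potential, one odd gap above threshold makes every standard breather unstable, while stable phase-shift breathers exist.*

Section 2 treats existence and Section 3 treats stability. Section 4 classifies the breathers of the chain, and Section 5 establishes the thresholds. Section 6 discusses the scope of the results. Appendix A recovers the criterion of [16].

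## 2. Existence of breathers with arbitrary phases

Let $\varphi$ be a nonconstant periodic solution of $\ddot\varphi+V'(\varphi)=0$ with minimal period $T=2\pi/\omega$ and maximum at $t=0$. Then $\varphi$ is even, $\dot\varphi<0$ on $(0,T/2)$, and

$$
\varphi(t)=\sum_{m\in\mathbb Z}c_me^{im\omega t},\qquad c_{-m}=c_m\in\mathbb R.
$$

This solution belongs to a smooth family of even solutions parametrized by the energy $E=\frac12\dot\varphi^2+V(\varphi)$. With $T'=T'(E)$, periodicity gives

$$
\partial_E\varphi(t+T)=\partial_E\varphi(t)-T'\dot\varphi(t). \tag{2}
$$

All statements about breathers are made under the following assumption.

**(A)** $T\notin2\pi\mathbb N$ and $T'\ne0$.

On $T$-periodic functions, $L_0=\partial_t^2+1$ is then invertible. By (2), the kernel of $L=\partial_t^2+V''(\varphi)$ is spanned by $\dot\varphi$.

We use the spaces $\mathcal X=\ell^2(\Gamma,H^2_{\rm per}(0,T))$ and $\mathcal Y=\ell^2(\Gamma,L^2_{\rm per}(0,T))$, and write $\langle\cdot,\cdot\rangle$ for the inner product of $\mathcal Y$. Fix a set $S\subset\Gamma$ of $M\ge2$ sites and let $\mathbb T=\mathbb R/T\mathbb Z$. At $\epsilon=0$ there is a torus of solutions

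$$
\mathbf u^{(0)}(\theta)=\sum_{j\in S}\varphi(\cdot+\theta_j)\mathbf e_j,\qquad \theta\in\mathbb T^S, \tag{3}
$$

with tangent vectors $\boldsymbol\xi_j=\dot\varphi(\cdot+\theta_j)\mathbf e_j$. Constants and smallness conditions may depend on $\Gamma$, $V$, $\varphi$ and $S$.

We first reduce (1) to an effective action on this torus, in the manner of [1, 3]. It will be useful to split the bonds into finitely many classes $\mathcal E_0,\dots,\mathcal E_N$ with separate coupling constants $\eta=(\eta_0,\dots,\eta_N)$. The action is

$$
\mathcal A(\mathbf u,\eta)=\int_0^T\Big[\sum_n\big(\tfrac12\dot u_n^2-V(u_n)\big)-\tfrac12\sum_{i=0}^N\eta_i\sum_{\{l,n\}\in\mathcal E_i}(u_l-u_n)^2\Big]dt.
$$

Define the smooth map $\mathcal G(\cdot,\eta):\mathcal X\to\mathcal Y$ by $D_{\mathbf u}\mathcal A=-\langle\mathcal G,\cdot\rangle$. When all $\eta_i=\epsilon$, we write $\epsilon$ for $\eta$. The equation $\mathcal G(\mathbf u,\epsilon)=0$ is (1).

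**Lemma 1.** *There is $\delta>0$ such that, for all small $\eta$ and all $\theta\in\mathbb T^S$, the system*

$$
\mathcal G(\mathbf U,\eta)=\sum_{j\in S}b_j\boldsymbol\xi_j,\qquad \langle\mathbf U-\mathbf u^{(0)}(\theta),\boldsymbol\xi_j\rangle=0\quad(j\in S) \tag{4}
$$

*has a unique solution with $\|\mathbf U-\mathbf u^{(0)}(\theta)\|_{\mathcal X}+|b|<\delta$. This solution is smooth in $(\theta,\eta)$ and equals $(\mathbf u^{(0)}(\theta),0)$ at $\eta=0$. Set*

$$
W(\theta,\eta)=\mathcal A(\mathbf U(\theta,\eta),\eta).
$$

*For small $\epsilon$, the map $\theta\mapsto\mathbf U(\theta,\epsilon)$ is a bijection from the critical points of $W(\cdot,\epsilon)$ onto the solutions of (1) in a fixed $\mathcal X$-neighborhood of the torus (3).*

**Proof.** The operator $D_{\mathbf u}\mathcal G(\mathbf u^{(0)}(\theta),0)$ acts as $L_0$ off $S$ and as a translate of $L$ at each site of $S$. Its kernel is spanned by the $\boldsymbol\xi_j$, and its range is their orthogonal complement. The linearization of (4) in $(\mathbf U,b)$ is therefore an isomorphism. The first assertions follow from the Implicit Function Theorem and the compactness of $\mathbb T^S$.

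We have $\partial_{\theta_k}W=-\sum_jb_j\langle\boldsymbol\xi_j,\partial_{\theta_k}\mathbf U\rangle$, and the matrix in this formula is $\|\dot\varphi\|_{L^2}^2I+O(\epsilon)$. Hence $\nabla_\theta W=0$ if and only if $b=0$.

Conversely, let $\mathbf u$ be a solution of (1) near the torus. Choose $\theta$ to minimize $\|\mathbf u-\mathbf u^{(0)}(\theta)\|_{\mathcal Y}$. Then $(\mathbf u,0)$ solves (4). The difference $\mathbf u-\mathbf u^{(0)}(\theta)$ is small in $\mathcal X$, because the two norms induce the same topology on the compact torus. Thus $\mathbf u=\mathbf U(\theta,\epsilon)$. Finally, $\mathbf U(\cdot,\epsilon)$ is injective because it is $C^1$-close to an embedding. ∎

**Definition 1.** The solutions of (1) described in Lemma 1 are the *breathers on $S$*. We count them up to time translation, which corresponds to adding a multiple of $\mathbf 1=(1,\dots,1)$ to $\theta$.

Let $d(j,k)$ be the graph distance, and let $g_{jk}$ be the number of shortest paths from $j$ to $k$. For $N\ge1$, define the even function

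$$
F_N(\chi)=\int_0^T(L_0^{1-N}\varphi)(t+\chi)\,\varphi(t)\,dt
=T\sum_{m\in\mathbb Z}\frac{c_m^2\,e^{im\omega\chi}}{(1-m^2\omega^2)^{N-1}}. \tag{5}
$$

The functions $L_0^{-i}\varphi$ are the tails introduced in [16]. For $C\subset S$, write $\partial_C=\sum_{j\in C}\partial_{\theta_j}$.

The next lemma finds the force between two groups of excited sites without computing any of the lower-order interactions inside the groups. We borrow from cluster expansions the device of varying the couplings separately.

**Lemma 2.** *Let $\emptyset\ne C\subsetneq S$ and $N=d(C,S\setminus C)$. Then $\epsilon^{-N}\partial_CW(\theta,\epsilon)$ extends smoothly to $\epsilon=0$, where it equals*

$$
\sum_{\substack{j\in C,\ k\in S\setminus C\\ d(j,k)=N}}g_{jk}\,F_N'(\theta_j-\theta_k). \tag{6}
$$

*Moreover, for every $C'\subset S\setminus C$, uniformly in $\theta$,*

$$
\langle\partial_C\mathbf U,\partial_{C'}\dot{\mathbf U}\rangle=O(\epsilon^N). \tag{7}
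$$

**Proof.** Let $\Gamma_i=\{n:d(n,C)=i\}$. For $1\le i\le N$, let $\mathcal E_i$ consist of the bonds between $\Gamma_{i-1}$ and $\Gamma_i$. Put all other bonds in $\mathcal E_0$.

Suppose that $\eta_i=0$ for some $i\in\{1,\dots,N\}$. Then (4) splits into two independent systems. The first is posed on $\Omega=\Gamma_0\cup\dots\cup\Gamma_{i-1}$ and involves only the phases on $C$. The second is posed on $\Gamma\setminus\Omega$ and involves only the phases on $S\setminus C$. By uniqueness, the solution on each part depends only on its own phases, and a common shift of the phases on $C$ translates $\mathbf U|_\Omega$ in time. Therefore

$$
\partial_C\mathbf U=\dot{\mathbf U}\ \text{ on }\Omega,\qquad
\partial_C\mathbf U=0\ \text{ off }\Omega,\qquad
\partial_{C'}\mathbf U=0\ \text{ on }\Omega. \tag{8}
$$

The action is the sum of the actions of the two parts, and each is invariant under time translation. Thus both $\partial_CW$ and the inner product in (7) vanish on each hyperplane $\eta_i=0$, $1\le i\le N$.

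Any smooth function $f$ with this property can be written as

$$
f(\theta,\eta)=\eta_1\cdots\eta_N\int_{[0,1]^N}(\partial_{\eta_1}\cdots\partial_{\eta_N}f)(\theta,\eta_0,s_1\eta_1,\dots,s_N\eta_N)\,ds.
$$

This proves (7) and the smoothness assertion. It remains to compute $\partial_{\eta_1}\cdots\partial_{\eta_N}\partial_CW$ at $\eta=0$.

The constraints in (4) give $\langle\partial_{\eta_N}\mathbf U,\boldsymbol\xi_j\rangle=0$. Hence only the explicit dependence of $\mathcal A$ on $\eta_N$ contributes:

$$
\partial_{\eta_N}W=-\tfrac12\sum_{\{l,n\}\in\mathcal E_N}\int_0^T(U_l-U_n)^2dt.
$$

Set $\eta_0=\eta_N=0$. Each $n\in\Gamma_N$ is then uncoupled, so $U_n=u_n^{(0)}$. By (8) and $\int_0^TU_l\dot U_l\,dt=0$,

$$
\partial_C\partial_{\eta_N}W=\sum_{k\in S\cap\Gamma_N}\ \sum_{l\in\Gamma_{N-1},\,l\sim k}\int_0^T\dot U_l(t)\,\varphi(t+\theta_k)\,dt. \tag{9}
$$

We claim that, for $0\le i\le N-1$ and $n\in\Gamma_i$,

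$$
\partial_{\eta_1}\cdots\partial_{\eta_i}U_n\big|_{\eta=0}
=\sum_{j\in C,\ d(j,n)=i}g_{jn}\,(L_0^{-i}\varphi)(\cdot+\theta_j). \tag{10}
$$

This is clear for $i=0$, with $g_{jj}=1$. For $i\ge1$ we have $n\notin S$. When $\eta_0=\eta_{i+1}=\dots=\eta_N=0$, the equation at $n$ is

$$
\ddot U_n+V'(U_n)=\eta_i\sum_{l\in\Gamma_{i-1},\,l\sim n}(U_l-U_n).
$$

At $\eta_i=0$ we have $U_n=0$, and hence $L_0\partial_{\eta_i}U_n=\sum_lU_l$. Differentiation in $\eta_1,\dots,\eta_{i-1}$ proves (10) by induction. Substituting (10) into the corresponding derivative of (9) gives (6). ∎

We now sort the interactions by their order. For $r\ge0$, join two sites of $S$ when their distance is at most $r$, and call the resulting components *$r$-clusters*. Let $R$ be the least $r$ for which $S$ is a single cluster. Let $X_r\subset\mathbb R^S$ consist of the vectors that are constant on each $r$-cluster, so that

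$$
\mathbb R^S=X_0\supset X_1\supset\dots\supset X_R=\mathbb R\mathbf 1.
$$

For $1\le r\le R$, let $P_r$ be the orthogonal projection onto $Z_r=X_{r-1}\cap X_r^\perp$. Some of these spaces may be trivial, and $Z_1\oplus\dots\oplus Z_R=\mathbf 1^\perp$.

Let $\mathcal B_r$ be the set of pairs $\{j,k\}\subset S$ at distance $r$ that lie in different $(r-1)$-clusters. Put

$$
W_r(\theta)=\sum_{\{j,k\}\in\mathcal B_r}g_{jk}F_r(\theta_j-\theta_k).
$$

Note that $W_r$ is invariant under translations by $X_r$.

**Definition 2.** A phase vector $\theta^*$ is *admissible* if $P_r\nabla W_r(\theta^*)=0$ for $1\le r\le R$. Equivalently, $\partial_CW_r(\theta^*)=0$ for each such $r$ and each $(r-1)$-cluster $C$. It is *non-degenerate* if, for each $r$, the symmetric operator $Q_r$ on $Z_r$ with quadratic form

$$
\mathbf a\cdot Q_r\mathbf a=\sum_{\{j,k\}\in\mathcal B_r}g_{jk}F_r''(\theta_j^*-\theta_k^*)(a_j-a_k)^2 \tag{11}
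$$

is invertible.

Standard phases are always admissible, since $F_r'(0)=F_r'(T/2)=0$.

**Theorem 1.** *Assume (A).*

1. *Every limit as $\epsilon\to0$ of phases of breathers on $S$ is admissible.*
2. *Each non-degenerate admissible $\theta^*$ has a fixed neighborhood that contains, for small $\epsilon>0$, the phases of exactly one breather. They satisfy $\theta(\epsilon)=\theta^*+O(\epsilon)$.*
3. *If all admissible vectors are non-degenerate, these are all the breathers on $S$ for small $\epsilon>0$.*

**Proof.** For $r\le R$, an $(r-1)$-cluster $C$ is at distance at least $r$ from $S\setminus C$. Lemma 2 gives

$$
\partial_CW=\epsilon^r\big(\partial_CW_r+O(\epsilon)\big),
$$

where $\partial_CW_r=0$ if the distance exceeds $r$. The indicators of these clusters span $X_{r-1}$. Hence

$$
\Phi(\theta,\epsilon):=\sum_{r=1}^R\epsilon^{-r}P_r\nabla W(\theta,\epsilon)
=\sum_{r=1}^RP_r\nabla W_r(\theta)+O(\epsilon) \tag{12}
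$$

is smooth up to $\epsilon=0$. Since $\nabla W\perp\mathbf 1$, the zeros of $\Phi(\cdot,\epsilon)$ for $\epsilon>0$ are the critical points of $W$. The zeros of $\Phi(\cdot,0)$ are the admissible vectors. This proves the first assertion.

For $s>r$, the Hessian $\nabla^2W_r$ vanishes on $Z_s\subset X_r$. Thus $D_\theta\Phi(\theta^*,0)$ is block triangular on $\mathbf 1^\perp$, with diagonal blocks $Q_r$. The Implicit Function Theorem gives the second assertion. The third follows from the first two by compactness. ∎

## 3. Stability of breathers with arbitrary phases

The linearization of (1) at a breather $\mathbf U$ is

$$
\ddot w_n+V''(U_n)w_n=\epsilon\sum_{l\sim n}(w_l-w_n). \tag{13}
$$

Its monodromy operator $\mathcal M$ maps $(\mathbf w,\dot{\mathbf w})(0)$ to $(\mathbf w,\dot{\mathbf w})(T)$ in $\ell^2\times\ell^2$. The breather is *spectrally stable* if the spectrum of $\mathcal M$ lies on the unit circle. We write multipliers as $e^{\lambda T}$, call $\lambda$ a characteristic exponent, and count with algebraic multiplicity. A multiplier is *unstable* if its modulus exceeds one.

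For stability we need one more assumption, which prevents a collision of the two phonon bands.

**(B)** Either $T\notin\pi\mathbb N$, or $V$ is even and $\varphi(t+T/2)=-\varphi(t)$.

The first lemma is the classical Krein signature argument [3, 13].

**Lemma 3.** *Assume (A) and (B), and fix a neighborhood of $1$. For small $\epsilon$ and every breather on $S$, the spectrum of $\mathcal M$ outside this neighborhood lies on the unit circle.*

**Proof.** Uniformly in $\theta$, the operator $\mathcal M$ is $O(\epsilon)$-close in norm to the uncoupled monodromy operator. The spectrum of the latter is contained in $\{1,e^{iT},e^{-iT}\}$.

Suppose first that $T\notin\pi\mathbb N$, so that these points are distinct. Equation (13) conserves the Hermitian form $\operatorname{Im}\sum_n\bar w_n\dot w_n$. The unperturbed spectral subspace for $e^{\pm iT}$ is $\{\dot{\mathbf w}=\pm i\mathbf w,\ \mathbf w|_S=0\}$, and there the form equals $\pm\|\mathbf w\|^2$. By norm continuity of the Riesz projections, the form remains uniformly definite on each perturbed subspace. The restriction of $\mathcal M$ to that subspace is therefore unitary in an equivalent norm.

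In the second case of (B), uniqueness in Lemma 1 gives $\mathbf U(t+T/2)=-\mathbf U(t)$, so (13) has period $T/2$. The same argument applies to the half-period map, whose square is $\mathcal M$. Its unperturbed spectrum is contained in $\{-1,e^{iT/2},e^{-iT/2}\}$, and these points are distinct by (A). ∎

We shall use two elementary facts about analytic matrix functions on a closed disk.

**(R)** If $\|D_1^{-1}\|\,\|D_2-D_1\|<1$ on the boundary, then $\det D_1$ and $\det D_2$ have equally many zeros inside. At a boundary point where both matrices are Hermitian, they have the same inertia. Both claims hold because the segment from $D_1$ to $D_2$ consists of invertible matrices on the boundary.

**(C)** Suppose that $D$ is Hermitian on a segment and invertible at its ends, and that the numbers of negative eigenvalues at the ends differ by $k$. Then $\det D$ has at least $k$ zeros on the segment, counted with multiplicity. Indeed, that number changes across a point by at most $\dim\ker D$, which is at most the order of the zero.

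**Lemma 4.** *Assume (A) and set $\kappa=-T^2/T'$. There is $\rho>0$ with the following property. For small $\epsilon$ and every breather $\mathbf U(\theta,\epsilon)$ on $S$, the exponents in $|\lambda|\le\rho$ are the zeros, with multiplicity, of $\det D(\lambda)$. Here $D$ is an analytic $M\times M$ matrix of the form*

$$
D(\lambda)=-H+\lambda G+\lambda^2B(\lambda), \tag{14}
$$

$$
H=\nabla^2_\theta W,\qquad
G_{jk}=2\langle\partial_{\theta_j}\mathbf U,\partial_{\theta_k}\dot{\mathbf U}\rangle,\qquad
B(\lambda)=\kappa I+O(|\lambda|+\epsilon).
$$

*It is real for real $\lambda$ and Hermitian for imaginary $\lambda$, and it satisfies*

$$
\|\kappa^{-1}D(\lambda)-\lambda^2I\|\le\rho^2/2\quad\text{for }|\lambda|=\rho. \tag{15}
$$

*There are exactly $2M$ zeros in the disk, and at least two of them are at $\lambda=0$.*

**Proof.** Let $\mathcal L=D_{\mathbf u}\mathcal G(\mathbf U,\epsilon)$ and $\mathcal K_\lambda=2\partial_t+\lambda$. Substituting $e^{\lambda t}$ times a periodic function into (13) gives the pencil

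$$
\mathcal L(\lambda)=\mathcal L+\lambda\mathcal K_\lambda:\mathcal X\to\mathcal Y
$$

on the complexified spaces. Its Jordan chains correspond to solutions of (13) equal to $e^{\lambda t}$ times a polynomial in $t$ with periodic coefficients. Its algebraic multiplicity at $\lambda$ is therefore that of the multiplier $e^{\lambda T}$.

Put $\Xi\mathbf a=\sum_ja_j\partial_{\theta_j}\mathbf U$. Let $\Pi$ be the orthogonal projection onto $\mathcal Y_\perp=\{\boldsymbol\xi_j:j\in S\}^\perp$, and let $\mathcal X_\perp=\mathcal X\cap\mathcal Y_\perp$. Differentiating (4) in $\theta$ shows that the range of $\mathcal L\Xi$ lies in the span of the $\boldsymbol\xi_j$. Hence $\Pi\mathcal L\Xi=0$ and, by symmetry, $\Xi^*\mathcal L=0$ on $\mathcal X_\perp$. Differentiating $\partial_{\theta_k}W=-\langle\mathcal G,\partial_{\theta_k}\mathbf U\rangle$ at a point where $\mathcal G=0$ gives $\Xi^*\mathcal L\Xi=-H$.

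For small $\epsilon$, the maps $(\mathbf a,\mathbf z)\mapsto\Xi\mathbf a+\mathbf z$ and $\mathbf f\mapsto(\Xi^*\mathbf f,\Pi\mathbf f)$ are isomorphisms $\mathbb C^S\times\mathcal X_\perp\to\mathcal X$ and $\mathcal Y\to\mathbb C^S\times\mathcal Y_\perp$. They transform the pencil into

$$
\begin{pmatrix}
-H+\lambda\Xi^*\mathcal K_\lambda\Xi&\lambda\Xi^*\mathcal K_\lambda\\
\lambda\Pi\mathcal K_\lambda\Xi&\Pi\mathcal L(\lambda)
\end{pmatrix}.
$$

The lower right entry has a uniformly bounded analytic inverse $\mathcal R(\lambda)$ for small $\lambda$ and $\epsilon$. The Schur complement is (14), with

$$
B(\lambda)=\Xi^*\Xi-\Xi^*\mathcal K_\lambda\mathcal R(\lambda)\Pi\mathcal K_\lambda\Xi.
$$

Multiplication by invertible analytic factors preserves algebraic multiplicity, and for a matrix function this multiplicity is the order of the zero of its determinant [7]. This proves the correspondence. The two symmetries of $D$ are inherited from $\mathcal L(\lambda)$.

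At $\lambda=\epsilon=0$ we have $B=\big(\int_0^T(\dot\varphi^2-2\dot\varphi\dot v)\,dt\big)I$, where $v$ is the even periodic solution of $Lv=2\ddot\varphi$. As in [16], identity (2) gives $v=t\dot\varphi+(T/T')\partial_E\varphi$. Differentiating the energy in $E$ gives $\dot\varphi\,\partial_E\dot\varphi-\ddot\varphi\,\partial_E\varphi=1$, and therefore

$$
\dot\varphi\dot v-\ddot\varphi v=\dot\varphi^2+T/T'.
$$

Integration yields $2\int_0^T\dot\varphi\dot v\,dt=\int_0^T\dot\varphi^2dt+T^2/T'$. Thus $B=\kappa I$ at $\lambda=\epsilon=0$.

Both $H$ and $G$ are $O(\epsilon)$. Choosing first $\rho$ and then $\epsilon$ small gives (15), and (R) gives $2M$ zeros. Finally, $\det D$ is real on both axes and hence even. It vanishes at $0$ because $H\mathbf 1=0$. ∎

We can now prove the general criterion.

**Theorem 2.** *Assume (A) and (B). Let $\theta^*$ be admissible and non-degenerate, and consider its breather for small $\epsilon>0$. The exponents near zero consist of a double zero and one pair*

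$$
\lambda=\pm\,\epsilon^{r/2}\,\frac{\sqrt{-T'q}}{T}+O(\epsilon^{(r+1)/2}) \tag{16}
$$

*for each eigenvalue $q$ of each $Q_r$, counted with multiplicity. The pairs with $T'q>0$ are purely imaginary. If $\theta^*$ is standard, the other pairs are real.*

*The number of unstable multipliers equals the total number of negative eigenvalues of $T'Q_1,\dots,T'Q_R$. In particular, the breather is spectrally stable if and only if every $T'Q_r$ is positive definite.*

**Proof.** Let $P_{R+1}$ be the orthogonal projection onto $\mathbb R\mathbf 1$, and extend each $Q_r$ by zero on $Z_r^\perp$. We claim that

$$
\begin{gathered}
P_sHP_s=\epsilon^s\big(Q_s+O(\epsilon)\big)\quad(s\le R),\\
P_sHP_{s'}=O(\epsilon^{\max(s,s')}),\qquad
P_sGP_{s'}=O(\epsilon^{\min(s,s')}).
\end{gathered} \tag{17}
$$

The estimates for $H$ follow by differentiating (12) and using $\theta(\epsilon)=\theta^*+O(\epsilon)$, $H=H^{\mathsf T}$ and $H\mathbf 1=0$. For $G$, let $C$ and $C'$ be $(s-1)$-clusters. Then $\mathbf 1_C\cdot G\mathbf 1_{C'}=O(\epsilon^s)$ by (7) if $C\ne C'$, and this quantity vanishes if $C=C'$ because $G$ is antisymmetric. So the bilinear form of $G$ is $O(\epsilon^s)$ on $X_{s-1}$, which proves the last estimate.

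Fix $r\le R$ and define

$$
\Sigma=\sum_{s=1}^{R+1}\epsilon^{\min(s,r)/2}P_s,\qquad
D_r(\Lambda)=\Sigma^{-1}D(\epsilon^{r/2}\Lambda)\Sigma^{-1}.
$$

Consider the block $(s,s')$ of $D_r$, with $s\le s'$ and $\Lambda$ bounded. Put $e=\frac12[\min(s,r)+\min(s',r)]$. The three terms of (14) contribute as follows.

- The term with $H$ is $O(\epsilon^{s'-e})$. This is $O(\epsilon^{1/2})$ unless $s=s'\le r$.
- The term with $G$ is $O(\epsilon^{r/2+s-e})$. This is always $O(\epsilon^{1/2})$, since $e\le(s+r)/2$.
- The term with $B$ is $O(\epsilon^{r-e})$. This is $O(\epsilon^{1/2})$ unless $s\ge r$.

The blocks with $s>s'$ obey the same bounds. Consequently,

$$
D_r(\Lambda)=D_r^0(\Lambda)+O(\epsilon^{1/2}),\qquad
D_r^0(\Lambda)=-\sum_{s\le r}Q_s+\kappa\Lambda^2\sum_{s\ge r}P_s. \tag{18}
$$

Let $q$ be an eigenvalue of $Q_r$ on $Z_r$ of multiplicity $k$, and let $\Lambda_0$ be either square root of $q/\kappa\ne0$. The matrix $D_r^0$ is diagonal in a fixed orthonormal basis. Since the $Q_s$ are invertible, exactly $k$ of its diagonal entries vanish at $\Lambda_0$, each to first order. Hence

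$$
\|D_r^0(\Lambda)^{-1}\|=O(|\Lambda-\Lambda_0|^{-1})\quad\text{near }\Lambda_0.
$$

For a sufficiently large constant $c$, fact (R) shows that $\det D_r$ has exactly $k$ zeros in the disk $|\Lambda-\Lambda_0|<c\epsilon^{1/2}$.

In the $\lambda$-plane, these disks are disjoint and avoid the origin. Together they contain $2\sum_r\dim Z_r=2M-2$ zeros. By Lemma 4, the only other zero in $|\lambda|\le\rho$ is the double zero at the origin. This proves (16).

Suppose that $T'q>0$, so that $\Lambda_0$ is imaginary. Both $D_r$ and $D_r^0$ are Hermitian on the vertical diameter of the disk. The numbers of negative eigenvalues of $D_r^0$ at its two ends differ by $k$. By (R), the same holds for $D_r$. By (C), all $k$ zeros lie on the imaginary axis.

If $T'q<0$, then (16) shows that one exponent of each pair has positive real part. Together with Lemma 3, this gives the count of unstable multipliers.

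Finally, let $\theta^*$ be standard, and translate time so that all $\theta_j^*\in\{0,T/2\}$. Uniqueness in Lemma 1 gives $\mathbf U(-\theta,\epsilon)(t)=\mathbf U(\theta,\epsilon)(-t)$. Hence $W$ is even and $\theta(\epsilon)=\theta^*$. Moreover, $\mathbf U$ is even in $t$ and the $\partial_{\theta_j}\mathbf U$ are odd. Time reflection then gives $D(-\lambda)=D(\lambda)$. Since $D(\lambda)^*=D(-\bar\lambda)$ by analytic continuation from the imaginary axis, $D$ is also Hermitian on the real axis. Applying (C) to the horizontal diameter shows that the pairs with $T'q<0$ are real. ∎

The effective Hamiltonian method [1] associates stability with suitable extrema. Lemma 4 gives a version of this principle that needs no non-degeneracy.

**Theorem 3.** *Assume (A) and (B). For small $\epsilon>0$, every local minimum of $T'W(\cdot,\epsilon)$ gives a spectrally stable breather. In particular, there is a spectrally stable breather on $S$.*

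**Proof.** At a local minimum, $\kappa^{-1}D(0)=T'H/T^2$ is positive semidefinite. For $0<\delta<\rho^2/2$, the matrix $\kappa^{-1}D(\lambda)+\delta I$ is positive definite at $0$. By (15), it is negative definite at $\pm i\rho$, and its determinant has $2M$ zeros in $|\lambda|<\rho$. By (C), each of the segments from $0$ to $\pm i\rho$ contains $M$ of them.

Letting $\delta\to0$ and using Hurwitz's theorem, we find that all zeros of $\det D$ in the disk are imaginary. Lemma 3 gives stability. A minimum exists because $\mathbb T^S$ is compact. ∎

**Remark 1.** On the square lattice, holes can make every standard breather unstable even for the hard potential $V'(u)=u+u^3$, for which $T<2\pi$ and $T'<0$. Take

$$
S=\{(-2,0),(0,-2),(1,1)\}\subset\mathbb Z^2.
$$

All three distances equal $4$, and the numbers of shortest paths are $6,4,4$. By (5), $F_4''(0)=-F_4''(T/2)>0$. Up to this positive factor, the weights $(w_1,w_2,w_3)$ in (11) for the four standard configurations are

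$$
(6,4,4),\quad(6,-4,-4),\quad(-6,4,-4),\quad(-6,-4,4).
$$

In the first case $Q_4$ is positive definite, so there are two unstable multipliers. In the other cases $\det Q_4$, which is a positive multiple of $w_1w_2+w_1w_3+w_2w_3$, is negative, so there is one. By Theorem 1, the phases of the stable breather of Theorem 3 stay away from all standard values as $\epsilon\to0$.

## 4. Classification of breathers in the chain

Let $\Gamma=\mathbb Z$ and $S=\{n_1<\dots<n_M\}$. Write $N_j=n_{j+1}-n_j$ for the length of the $j$-th gap and $\chi_j=\theta_{n_{j+1}}-\theta_{n_j}$ for the phase difference across it. The criterion separates into one scalar condition per gap.

**Theorem 4.** *Assume (A). Suppose that each $F_{N_j}$ has $2\nu_j$ critical points on $\mathbb T$, all non-degenerate. For small $\epsilon>0$, the breathers on $S$ correspond bijectively to the choices of a critical point $\chi_j$ of $F_{N_j}$ for each $j$. If (B) holds, the number of unstable multipliers is*

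$$
\#\{j:\ T'F_{N_j}''(\chi_j)<0\}. \tag{19}
$$

*Thus exactly $\binom{M-1}{k}\nu_1\cdots\nu_{M-1}$ breathers have $k$ unstable multipliers.*

**Proof.** Shortest paths in $\mathbb Z$ are unique. Two non-consecutive excited sites at distance $r$ belong to the same $(r-1)$-cluster. Hence

$$
W_r=\sum_{j:\,N_j=r}F_r(\chi_j).
$$

The differences $a_{n_{j+1}}-a_{n_j}$ with $N_j=r$ are linear coordinates on $X_{r-1}/X_r\cong Z_r$. Admissibility therefore means $F_{N_j}'(\chi_j)=0$ for all $j$. In these coordinates the form (11) is diagonal, with entries $F_r''(\chi_j)$.

The correspondence and (19) now follow from Theorems 1 and 2 and Sylvester's law of inertia. The last assertion holds because $F_{N_j}$ has $\nu_j$ maxima and $\nu_j$ minima. ∎

It remains to find the critical points of $F_N$. The next lemma excludes phase shifts for $T<2\pi$. Its case $N=1$ is the result of Koukouloyannis [8].

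**Lemma 5.** *Suppose that $N=1$ or $T<2\pi$. Then $0$ and $T/2$ are the only critical points of $F_N$, and both are non-degenerate. The maximum is at $0$ for odd $N$ and at $T/2$ for even $N$.*

**Proof.** Put $\psi_N=(-1)^NF_N'$. Since $\varphi$ is even,

$$
\psi_1(\chi)=-\int_0^{T/2}\dot\varphi(t)\,[\varphi(t-\chi)-\varphi(t+\chi)]\,dt.
$$

For $t,\chi\in(0,T/2)$ we have $|t-\chi|<\min(t+\chi,T-t-\chi)$, so the bracket is positive. Hence $\psi_1>0$ on $(0,T/2)$. Moreover,

$$
\psi_1'(0)=\int_0^T\dot\varphi^2dt>0,\qquad
\psi_1'(T/2)=\int_0^T\dot\varphi(t)\dot\varphi(t+T/2)\,dt<0.
$$

By (5), $-\psi_{N+1}''-\psi_{N+1}=\psi_N$, and $\psi_{N+1}$ vanishes at $0$ and $T/2$. Therefore

$$
\psi_{N+1}(\chi)=\int_0^{T/2}\frac{\sin(\min(\chi,s))\,\sin(T/2-\max(\chi,s))}{\sin(T/2)}\,\psi_N(s)\,ds.
$$

The kernel is positive when $T<2\pi$. By induction, $\psi_N>0$ on $(0,T/2)$, and differentiation of this formula gives $\psi_N'(0)>0>\psi_N'(T/2)$. ∎

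For $T>2\pi$, a higher harmonic can decay more slowly across the holes than the fundamental one. It then determines the phases.

**Lemma 6.** *Assume (A). Suppose that, among $m\ge1$ with $c_m\ne0$, the quantity $|1-m^2\omega^2|$ has a unique minimizer $m_*$. For all large $N$, the function $F_N$ has exactly $2m_*$ critical points. They are non-degenerate and converge to the multiples of $T/(2m_*)$.*

**Proof.** Formula (5) gives

$$
F_N'(\chi)=-4\pi\sum_{m\ge1}\frac{m\,c_m^2}{(1-m^2\omega^2)^{N-1}}\sin(m\omega\chi). \tag{20}
$$

Divide by the coefficient with $m=m_*$. Since $\sum m^2c_m^2<\infty$, dominated convergence shows that the quotient tends to $\sin(m_*\omega\chi)$ in $C^1(\mathbb T)$. The limit has $2m_*$ zeros, all simple. ∎

## 5. Thresholds below the 1:2 and 1:3 resonances

We now treat every gap length for two potentials, which we label by $\ell$:

$$
V(u)=\tfrac12(1-e^{-u})^2\quad(\text{Morse},\ \ell=1),\qquad
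V(u)=\tfrac12u^2-\tfrac14u^4\quad(\text{soft quartic},\ \ell=2).
$$

For the Morse potential, $\omega^2=1-2E$ and $e^{\varphi}=\omega^{-2}(1+\sqrt{1-\omega^2}\cos\omega t)$. Expanding the logarithm gives

$$
c_m^2=\frac{z^m}{m^2}\quad(m\ge1),\qquad z=\frac{1-\omega}{1+\omega}. \tag{21}
$$

For the soft quartic potential, $\varphi(t)=\sqrt2\,\mathsf kb\,\operatorname{sn}(bt+\mathsf K,\mathsf k)$, where $0<\mathsf k<1$ and $b=(1+\mathsf k^2)^{-1/2}$. We write $\mathsf K$ and $\mathsf K'$ for the complete elliptic integral of the first kind and its complement. Then $E=\mathsf k^2/(1+\mathsf k^2)^2$ and $T=4\mathsf K\sqrt{1+\mathsf k^2}$. The Fourier series of $\operatorname{sn}$ [14, (22.11.1)] gives $c_m=0$ for even $m$ and

$$
c_m^2=c_1^2\,\frac{\sinh^2h}{\sinh^2mh}\quad(m\text{ odd}),\qquad h=\frac{\pi\mathsf K'}{2\mathsf K}. \tag{22}
$$

In both cases $T'>0$, the period ranges over $(2\pi,\infty)$, and the positive harmonics present are $m_k=1+\ell k$, $k\ge0$.

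Put $x=\omega\chi$ and $y=\cos^\ell x$. The variable $y$ ranges over $\mathcal I=[y_-,1]$, where $y_-=-1$ for $\ell=1$ and $y_-=0$ for $\ell=2$. The quotient $\sin(m_kx)/\sin x$ is a polynomial $p_k(y)$ of degree $k$. Hence (20) becomes

$$
F_N'(\chi)=-4\pi\sin x\;f_N(y),\qquad
f_N(y)=\sum_{k\ge0}\frac{m_kc_{m_k}^2}{(1-m_k^2\omega^2)^{N-1}}\,p_k(y). \tag{23}
$$

The coefficients decay exponentially, so the series converges on $\mathcal I$ with all derivatives. It defines $F_N'$ whenever $T\ne2\pi m_k$ for all $k$.

**Lemma 7.** *Let $J\ge1$ and $2\pi m_{J-1}<T<2\pi m_J$. For both potentials and every $N\ge1$,*

$$
(-1)^{N-1}f_N^{(J)}>0\quad\text{on }\mathcal I. \tag{24}
$$

*Consequently, $F_N$ has at most $2m_J$ critical points. For each $N\ge2$, this bound is attained when $T$ is sufficiently close to $2\pi m_J$.*

**Proof.** We start with $N=1$ and use the generating function

$$
\sum_{m\ge1}\varrho^m\frac{\sin mx}{\sin x}=\frac{\varrho}{1-2\varrho\cos x+\varrho^2},\qquad0<\varrho<1.
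$$

For the Morse potential, it gives

$$
f_1(y)=\int_0^z\frac{d\varrho}{1-2\varrho y+\varrho^2},
$$

and all derivatives of this function are positive on $\mathcal I$.

For the quartic potential, apply $\varrho\partial_\varrho$ to obtain

$$
\sum_{m\ge1}m\varrho^m\frac{\sin mx}{\sin x}=\frac{\varrho(1-\varrho^2)}{(1-2\varrho\cos x+\varrho^2)^2}.
$$

The right side is a power series in $\cos x$ with positive coefficients and radius of convergence greater than one. The sum over odd $m$ is its even part, which is a power series in $y=\cos^2x$ with positive coefficients. Since $\sinh^{-2}mh=4\sum_{j\ge1}je^{-2jmh}$, the function $f_1$ is a positive combination of such series. This proves (24) for $N=1$.

Define the operator $\mathcal T$ by $-\partial_x^2[\sin x\,f(y)]=\sin x\,(\mathcal Tf)(y)$. Then $\mathcal Tp_k=m_k^2p_k$, so $(1-\omega^2\mathcal T)f_{N+1}=f_N$. Direct differentiation gives, for every $J\ge0$,

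$$
(\mathcal Tf)^{(J)}=-\alpha f^{(J+2)}+\beta_Jf^{(J+1)}+m_J^2f^{(J)},
$$

where

$$
\begin{aligned}
\ell=1:&\quad\alpha=1-y^2,&&\beta_J=(2J+3)y,\\
\ell=2:&\quad\alpha=4y(1-y),&&\beta_J=8(J+1)y-(4J+2).
\end{aligned}
$$

In both cases $\alpha\ge0$ on $\mathcal I$, the function $\alpha$ vanishes at both ends, and $\beta_J(y_-)<0<\beta_J(1)$.

The functions $\zeta_N=(-1)^{N-1}f_N^{(J)}$ thus satisfy

$$
\omega^2\big(-\alpha\zeta_{N+1}''+\beta_J\zeta_{N+1}'\big)+(m_J^2\omega^2-1)\zeta_{N+1}=\zeta_N.
$$

At a point where $\zeta_{N+1}$ attains its minimum over $\mathcal I$, the first term is non-positive. This holds both at an interior point and at either end. Since $m_J\omega>1$, positivity of $\zeta_N$ implies that the minimum is positive. This proves (24) by induction.

By Rolle's theorem, $f_N$ has at most $J$ zeros in $\mathcal I$. Each gives at most $2\ell$ values of $x$ modulo $2\pi$. Including $x=0$ and $x=\pi$, we obtain at most $2+2\ell J=2m_J$ critical points. If $N\ge2$ and $T\uparrow2\pi m_J$, the term $m=m_J$ in (20) diverges while the rest stays bounded in $C^1$. There are then exactly $2m_J$ critical points, as in Lemma 6. ∎

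Consider now the first interval $2\pi<T<2\pi m_1$. It is $(2\pi,4\pi)$ for the Morse potential and $(2\pi,6\pi)$ for the quartic potential. By Lemma 7, $f_N$ is strictly monotone, so only its values at the ends of $\mathcal I$ matter. For $k\ge1$, define

$$
s_k=\frac{T^2-4\pi^2}{4\pi^2m_k^2-T^2},\qquad
\gamma_k=\begin{cases}z^k,&\ell=1,\\ m_k\sinh^2h/\sinh^2m_kh,&\ell=2,\end{cases}
$$

and put

$$
A_N=\sum_{k\ge1}m_k^{\ell-1}\gamma_ks_k^{N-1},\qquad
B_N=\sum_{k\ge1}(-1)^{k-1}\gamma_ks_k^{N-1}.
$$

We have $p_k(1)=m_k$ and $p_k(y_-)=(-1)^km_k^{2-\ell}$. With $a_N=c_1^2(1-\omega^2)^{1-N}>0$, formula (23) gives

$$
f_N(1)=a_N\big[1-(-1)^NA_N\big],\qquad
f_N(y_-)=a_N\big[1+(-1)^NB_N\big]. \tag{25}
$$

**Lemma 8.** *For $N\ge2$, both $A_N$ and $B_N$ increase strictly from $0$ to $\infty$ as $T$ runs over $(2\pi,2\pi m_1)$. For fixed $T$ and $N\to\infty$, both tend to $0$ if $s_1<1$ and to $\infty$ if $s_1>1$.*

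**Proof.** Call a sequence of functions of $T$ *ordered* if the functions and their $T$-derivatives are positive and strictly decreasing in $k$. A product of ordered sequences is ordered. The sequence $s_k$ is ordered, because it is decreasing and

$$
\partial_T\log s_k=\frac{2T}{T^2-4\pi^2}+\frac{2T}{4\pi^2m_k^2-T^2}.
$$

We claim that $\gamma_k$ is ordered. For the Morse potential, $\partial_Tz>0$ and $z<1/3$. Both $z^k$ and $kz^{k-1}$ then decrease in $k$, which proves the claim.

For the quartic potential, $\partial_Th<0$. Moreover, $T<6\pi$ implies $\mathsf K<3\pi/2$, while $\mathsf K'>\pi/2$. Hence $h>\pi/6$, and

$$
\frac{\gamma_{k+1}}{\gamma_k}\le\frac53e^{-4h}<\frac5{21}.
$$

Next, $-\partial_h\gamma_k=2\gamma_k\mu(m_k)$, where $\mu(m)=m\coth mh-\coth h$. The expansion

$$
u\coth u=1+\sum_{j\ge1}\frac{2u^2}{u^2+\pi^2j^2}
$$

shows that $u\coth u$ is increasing and concave as a function of $u^2$. Thus $\mu(m)/(m^2-1)$ is positive and decreasing for $m>1$, and

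$$
\frac{\mu(m+2)}{\mu(m)}\le\frac{m+3}{m-1}\le3\qquad(m\ge3).
$$

It follows that $0<\partial_T\gamma_{k+1}<\frac57\partial_T\gamma_k$, which proves the claim.

The sequence $\gamma_ks_k^{N-1}$ is therefore ordered. Termwise differentiation gives $\partial_TA_N>0$, and grouping consecutive terms in pairs gives $\partial_TB_N>0$. We also have

$$
(\gamma_1-\gamma_2)s_1^{N-1}\le B_N\le A_N\le s_1^{N-1}\sum_{k\ge1}m_k\gamma_k.
$$

Here $\gamma_2<\gamma_1/3$, the last sum is bounded, and $s_1$ increases from $0$ to $\infty$. All the stated limits follow. ∎

For $N\ge2$, define $T_N\in(2\pi,2\pi m_1)$ as the unique solution of

$$
A_N=1\quad(N\text{ even}),\qquad B_N=1\quad(N\text{ odd}). \tag{26}
$$

For adjacent sites, set $T_1=2\pi m_1$.

**Theorem 5.** *Consider the chain with the Morse potential ($m_1=2$) or the soft quartic potential ($m_1=3$), and let $2\pi<T<2\pi m_1$.*

1. *For $T\ne T_N$, the critical points of $F_N$ are non-degenerate and are those listed in Table I. There are two if $T<T_N$ and $2m_1$ if $T>T_N$.*
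2. *As $N\to\infty$, $T_N\to\sqrt{10}\,\pi$ for the Morse potential and $T_N\to2\sqrt5\,\pi$ for the quartic potential.*
3. *Suppose that $T\ne T_{N_j}$ for all $j$. Exclude also $T=3\pi$ for the Morse potential and $T=4\pi$ for the quartic potential. Let $p=\#\{j:T>T_{N_j}\}$. For small $\epsilon>0$, there are exactly $2^{M-1}m_1^p$ breathers on $S$, and exactly $m_1^p$ of them are spectrally stable.*
4. *In the quartic case, exactly one of these stable breathers is standard. In the Morse case, none is standard if $T>T_{N_j}$ for some odd $N_j$.*

| Potential | Regime | Stable values of $x=\omega\chi$ (minima of $F_N$) | Unstable values (maxima of $F_N$) |
|---|---|---|---|
| both | $T<T_N$ | $\pi$ | $0$ |
| quartic | $T>T_N$, $N$ odd | $\pm x_N,\ \pi$ | $0,\ \pm(\pi-x_N)$ |
| quartic | $T>T_N$, $N$ even | $0,\ \pm(\pi-x_N)$ | $\pm x_N,\ \pi$ |
| Morse | $T>T_N$, $N$ odd | $\pm x_N$ | $0,\ \pi$ |
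| Morse | $T>T_N$, $N$ even | $0,\ \pi$ | $\pm x_N$ |

**Table I:** Phase differences across a gap of length $N$. Here $x_N=x_N(T)$ is the unique solution of $f_N(\cos^\ell x)=0$ in $(0,\pi/\ell)$. A breather is stable exactly when every gap takes a stable value.

**Proof.** The case $N=1$ is Lemma 5, so let $N\ge2$. By (25) and Lemma 8, $f_N$ is positive at both ends of $\mathcal I$ when $T<T_N$, and it has opposite signs there when $T>T_N$. By Lemma 7, $f_N'$ does not vanish. Thus $f_N$ has no zero in the first case and exactly one, simple and interior, in the second.

Formula (23) gives the listed critical points and shows that they are non-degenerate. Since $F_N''(0)=-4\pi\omega f_N(1)$, the origin is a minimum exactly when $N$ is even and $T>T_N$. Maxima and minima alternate, which yields Table I.

By Lemma 8, $T_N$ converges to the period at which $s_1=1$, namely $\pi\sqrt{2(m_1^2+1)}$. This proves the second assertion.

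Under the stated exclusions, (A) and (B) hold and $T'>0$. The last two assertions follow from Theorem 4 and Table I. ∎

**Remark 2.** The smallest example is the quartic chain with two excited sites and one hole. For $T_2<T<6\pi$, $T\ne4\pi$, it has six breathers, and three of them are stable. As $T\uparrow6\pi$, the stable values of $x$ tend to $0$ and $\pm2\pi/3$. The two stable phase-shift breathers are not even about any instant of time, so they cannot be found in the space of even functions used in [16].

## 6. Conclusion

We have reduced the existence and spectral stability of multi-site breathers with holes to the functions $F_N$ and the numbers of shortest paths between excited sites. The reduction applies to arbitrary phases, to non-even potentials, and in every dimension.

In the chain, Lemma 5 and Theorem 4 extend the non-existence theorem of [8] to all configurations with holes when $T<2\pi$. Theorem 5 shows that this extension fails for $T>2\pi$. For the quartic potential and even $N$, our threshold is the period at which [16] found an exchange of stability between in-phase and anti-phase breathers. We have proved that this period is unique and that four phase-shift states exist above it. For odd $N\ge3$ there is also a threshold, although the standard quartic breathers do not change stability there. Lemma 7 bounds the number of states sharply between any two successive resonances.

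The results have three limitations. The allowed size of $\epsilon$ depends on $S$ and $T$. Degenerate admissible phases, including those at $T=T_N$, are not classified, although Theorem 3 still provides a stable breather. Finally, the stability proved here is spectral, and spectrally stable breathers can be nonlinearly unstable through resonance with the phonon band [5].

## Appendix A. Comparison with the criterion for standard phases

Let $\Gamma=\mathbb Z$, let $V$ be even, and let $\varphi(t+T/2)=-\varphi(t)$. Standard phases are then encoded by signs $\sigma_j=\pm1$. The coefficient used in [16] is

$$
K_N=\int_0^T\dot\varphi\,L_0^{1-N}\dot\varphi\,dt=-F_N''(0).
$$

Since $F_N(\chi+T/2)=-F_N(\chi)$, we have $F_{N_j}''(\chi_j)=-\sigma_j\sigma_{j+1}K_{N_j}$. If all $K_{N_j}\ne0$, Theorem 2 and the diagonalization in the proof of Theorem 4 give exactly

$$
\#\{j:\ \sigma_j\sigma_{j+1}T'K_{N_j}>0\}
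$$

real pairs of small exponents. The other nonzero pairs are purely imaginary. This includes Theorem 2 of [16], with a full proof for unequal gaps and with the asymptotics (16) at every order.

When all gaps equal $N$, formula (11) reads $Q_N=K_N\mathcal S$ on $\mathbf 1^\perp$, where

$$
\mathbf a\cdot\mathcal S\mathbf a=-\sum_{j=1}^{M-1}\sigma_j\sigma_{j+1}(a_{j+1}-a_j)^2.
$$

Then (16) reduces to the eigenvalue problem $-(T^2/T')\Lambda^2\mathbf a=K_N\mathcal S\mathbf a$ of [16, Lemma 2]. For $N=1$, this is the criterion of [2, 9].

Finally, for the quartic potential, (23) and (25) give $K_N=4\pi\omega a_N[1-(-1)^NA_N]$. For even $N$, the threshold (26) is therefore the unique zero of $K_N$ in $(2\pi,6\pi)$.
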